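\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}

\newcommand{\w}{\omega}
\newcommand{\At}{\mathsf{At}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Aw}{\mathcal{A}}
\newcommand{\Cat}{\mathcal{C}}
\newenvironment{pf}{\noindent\textsc{Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textsc{A Short Proof of the Equivalence of Awareness and Unawareness Structures with Implicit Knowledge}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Belardinelli and Schipper (2024) add implicit knowledge in two ways to the unawareness structures of Heifetz, Meier, and Schipper (HMS). They show that both versions are equivalent to the awareness structures of Fagin and Halpern (FH), and deduce an axiomatization. We give a short, self-contained proof. Four conditions on awareness amount to one identity, which removes the case distinctions from the passage between implicit and explicit knowledge. Every space of an HMS model is then viewed as an FH model, and one induction on formulas yields both directions of the equivalence for both versions. No theory of operators on events is needed. We also adjust the transformation into FH models so that it works for all valuations, and supply an axiom that completeness requires.
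\newline\newline
\textbf{Keywords:} Unawareness, implicit knowledge, modal equivalence, completeness.
\newline\newline
\textbf{JEL-Classifications:} D83, C70.
\end{abstract}

\newpage

\section{Introduction}

Computer scientists and economists describe limited awareness with different tools. Fagin and Halpern (1988) attach to each state of a Kripke model the formulas of which each agent is aware (\emph{FH models}). Heifetz, Meier, and Schipper (2006, 2008) use many state spaces, ordered by how much they can express (\emph{HMS models}). For explicit knowledge and awareness, Halpern and R\^ego (2008) proved the two approaches equivalent. Belardinelli and Rendsvig (2020, 2021) linked them through lattices of Kripke models, and left open how HMS models fit in once the language contains implicit knowledge.

Belardinelli and Schipper (2024), henceforth BS, answered this question.\footnote{All numbering of and comments on BS refer to the arXiv version dated May 14, 2024.} They defined \emph{complemented} and \emph{implicit knowledge-based} HMS models. Their main result is that models of either kind can be transformed into FH models, and conversely, without changing which formulas are satisfied (their Propositions 10, 11, and 13 and Corollary 4). Soundness and completeness of the Logic of Propositional Awareness follow (their Corollary 5). Their proof relates the two kinds of HMS models in nine lemmata, develops the knowledge and awareness operators on events, and runs four inductions on formulas. We prove the equivalence with one induction and without operators on events. Borrowing an expository device from BS, we let an economist (E) and a logician (L) explain why this is possible.

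\begin{description}
\item[E] To compare our models, you must follow an agent down every projection. The target space may lie below her awareness level, above it, or neither.

\item[L] The three cases have the same answer. Her new awareness level is the meet of the old one and the target space.

\item[E] What happens to her two possibility sets?

\item[L] Both are projections of her old implicit possibility set. Project it to the target space for implicit knowledge, and to that meet for explicit knowledge. So one calculation handles both modalities.

\item[E] You still have two directions to prove.

\item[L] Each of your spaces is an FH model already, and I compare it with all spaces beneath it at once. If your lattice was assembled from FH models, then I recover those very models. That settles the other direction.
\end{description}

Several ingredients are known. The identity for awareness in Lemma~\ref{meet} is the property \emph{No Surprises}, which Belardinelli and Rendsvig (2020) impose on Kripke lattices. They also factor the HMS possibility correspondence into an awareness map and an information cell. In the present setting this factorization is what BS call \emph{Coherence}. Building a lattice from copies of one model goes back at least to Halpern and R\^ego (2008), and the models and transformations below are those of BS. Our contribution is the shorter route: we observe that No Surprises is equivalent to four of the five conditions that BS put on awareness, and we choose an induction hypothesis (Lemma~\ref{truth}) that contains all the remaining comparisons.

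We know of no proof of the result other than that of BS. Kubono (2026) translates a different awareness logic into implicit knowledge-based HMS models. He too defines awareness by intersection and shows inductively that truth sets are events, but he treats one direction, state-independent awareness, and formulas without nested modalities.

Two points in the statements of BS need repair. First, their transformation into FH models works when each atom $p$ is interpreted by an event based in the space for $\{p\}$, but it can fail for other valuations that their definition permits. Ours works for all valuations and equals theirs whenever theirs preserves satisfaction (Remark~\ref{valuations}). Second, their axiom system has a misprint in the distribution axiom and omits awareness of $\top$, without which it is incomplete (Remark~\ref{axioms}). Neither repair restricts the classes of models.

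\section{HMS Models}

Fix non-empty sets $\At$ of atoms and $I$ of individuals, of any cardinality. Conditions that mention $i$ are meant for all $i\in I$.

\begin{defin}[Lattice of Spaces] A \emph{lattice of spaces} consists of non-empty disjoint sets $S_\Phi$, for $\Phi\subseteq\At$, and surjections $r^\Phi_\Psi:S_\Phi\to S_\Psi$, for $\Psi\subseteq\Phi$, such that $r^\Phi_\Phi$ is the identity and $r^\Psi_\Upsilon\circ r^\Phi_\Psi=r^\Phi_\Upsilon$ whenever $\Upsilon\subseteq\Psi\subseteq\Phi$.
\end{defin}

Let $\Omega$ be the union of the spaces. For $\w\in S_\Phi$, $D\subseteq S_\Phi$, and $\Psi\subseteq\Phi$, write
\[
\w_\Psi:=r^\Phi_\Psi(\w),\qquad D_\Psi:=r^\Phi_\Psi(D),\qquad
D^\uparrow:=\bigcup_{\Theta\supseteq\Phi}(r^\Theta_\Phi)^{-1}(D).
\]
We call $D^\uparrow$ an \emph{event} with \emph{base-space} $S_\Phi$. Its negation is $\neg(D^\uparrow):=(S_\Phi\setminus D)^\uparrow$. A non-empty event determines its base-space, while an empty event carries its base-space as a label. A \emph{valuation} $v$ assigns an event to each atom. We write $S_{b(p)}$ for the base-space of $v(p)$, and call $v$ \emph{standard} if $b(p)=\{p\}$ for all $p$.

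Both kinds of HMS models represent implicit knowledge in the same way.

\begin{defin}[Implicit Possibility Correspondence] A map $\Lambda_i:\Omega\to2^\Omega$ is an \emph{implicit possibility correspondence} if, for all $\Psi\subseteq\Phi\subseteq\At$ and $\w\in S_\Phi$,
\begin{itemize}
\item[L1.] \emph{Reflexivity:} $\w\in\Lambda_i(\w)$.
\item[L2.] \emph{Stationarity:} $\Lambda_i(t)=\Lambda_i(\w)$ for all $t\in\Lambda_i(\w)$.
\item[L3.] \emph{Projections Preserve Implicit Knowledge:} $\Lambda_i(\w_\Psi)=\Lambda_i(\w)_\Psi$.
\end{itemize}
\end{defin}

The case $\Psi=\Phi$ of L3 says that $\Lambda_i(\w)\subseteq S_\Phi$. Hence $\Lambda_i$ partitions every space. In the next definition, we record an awareness level by the index of a space, where BS use the space itself.

\begin{defin}[Implicit Knowledge-Based HMS Model] Such a model consists of a lattice of spaces, a valuation, implicit possibility correspondences $\Lambda_i$, and functions $\alpha_i:\Omega\to2^{\At}$ such that, for all $\Psi\subseteq\Phi\subseteq\At$ and $\w\in S_\Phi$,
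\begin{itemize}
\item[O.] $\alpha_i(\w)\subseteq\Phi$.
\item[I.] $\alpha_i(t)=\alpha_i(\w)$ for all $t\in\Lambda_i(\w)$.
\item[II.] $\alpha_i(\w_\Psi)=\Psi$ if $\Psi\subseteq\alpha_i(\w)$.
\item[III.] $\alpha_i(\w_\Psi)=\alpha_i(\w)$ if $\alpha_i(\w)\subseteq\Psi$.
\item[IV.] $\alpha_i(\w_\Psi)\subseteq\alpha_i(\w)$.
\end{itemize}
\end{defin}

\begin{defin}[Complemented HMS Model] Such a model consists of a lattice of spaces, a valuation, implicit possibility correspondences $\Lambda_i$, and explicit possibility correspondences $\Pi_i:\Omega\to2^\Omega\setminus\{\emptyset\}$ such that, for all $\Psi\subseteq\Phi\subseteq\At$ and $\w\in S_\Phi$,
\begin{itemize}
\item[P1.] \emph{Confinement:} $\Pi_i(\w)\subseteq S_A$ for some $A\subseteq\Phi$. We denote this unique $A$ by $\alpha_i(\w)$.
\item[P2.] \emph{Generalized Reflexivity:} $\w\in\Pi_i(\w)^\uparrow$.
\item[P3.] \emph{Stationarity:} $\Pi_i(s)=\Pi_i(\w)$ for all $s\in\Pi_i(\w)$.
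\item[P4.] \emph{Projections Preserve Ignorance:} $\Pi_i(\w)^\uparrow\subseteq\Pi_i(\w_\Psi)^\uparrow$.
\item[P5.] \emph{Projections Preserve Knowledge:} $\Pi_i(\w_\Psi)=\Pi_i(\w)_\Psi$ if $\Psi\subseteq\alpha_i(\w)$.
\item[P6.] \emph{Explicit Measurability:} $\Pi_i(t)=\Pi_i(\w)$ for all $t\in\Lambda_i(\w)$.
\item[P7.] \emph{Implicit Measurability:} $\Lambda_i(s)=\Lambda_i(\w)_{\alpha_i(\w)}$ for all $s\in\Pi_i(\w)$.
\end{itemize}
\end{defin}

From here on, ``HMS model'' means a model of either kind. The language $\Lang_\At$ is given by
\[
\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\ell_i\varphi\mid a_i\varphi\mid k_i\varphi,
\]
where $\ell_i$, $a_i$, and $k_i$ stand for implicit knowledge, awareness, and explicit knowledge. Let $\At(\varphi)$ be the set of atoms occurring in $\varphi$, and let $\Lang_\Phi:=\{\varphi:\At(\varphi)\subseteq\Phi\}$. In an HMS model, put
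\[
b(\varphi):=\bigcup_{p\in\At(\varphi)}b(p).
\]
For a standard valuation, $b(\varphi)=\At(\varphi)$.

\begin{defin}[HMS Semantics]\label{semantics} In an HMS model $\M$, write $\M,\w\vDash\varphi$ for $\w\in[\varphi]$, where
\begin{gather*}
[\top]=\Omega,\qquad [p]=v(p),\qquad [\neg\varphi]=\neg[\varphi],\qquad [\varphi\wedge\psi]=[\varphi]\cap[\psi],\\
{[\ell_i\varphi]}=\{\w:\Lambda_i(\w)\subseteq[\varphi]\},\qquad
[a_i\varphi]=\{\w:B\subseteq\alpha_i(\w)\},
\end{gather*}
and $S_B$ is the base-space of $[\varphi]$. Further, $[k_i\varphi]=[\ell_i\varphi]\cap[a_i\varphi]$ if $\M$ is implicit knowledge-based, and $[k_i\varphi]=\{\w:\Pi_i(\w)\subseteq[\varphi]\}$ if $\M$ is complemented. If a clause for a compound formula returns the empty set, it is labeled with the base-space of the argument or, for a conjunction, with the join of the two base-spaces.
\end{defin}

The recursion requires each $[\varphi]$ to be an event. Lemma~\ref{truth} will show this.

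\section{From Implicit to Explicit Knowledge and Back}

We drop the index $i$ in this section. The first lemma replaces the conditions that link awareness in different spaces by one identity.

\begin{lem}[No Surprises]\label{meet} If $\alpha:\Omega\to2^{\At}$ satisfies O, II, and IV, then
\begin{equation}\label{eq:meet}
\alpha(\w_\Psi)=\alpha(\w)\cap\Psi\qquad\text{for all }\Psi\subseteq\Phi\subseteq\At\text{ and }\w\in S_\Phi.
\end{equation}
Conversely, \eqref{eq:meet} implies O, II, III, and IV.
\end{lem}

\begin{pf}
Let $X=\alpha(\w)\cap\Psi$. Then $X=\alpha(\w_X)\subseteq\alpha(\w_\Psi)\subseteq X$. The equality is II, the first inclusion is IV at $\w_\Psi$, and the second follows from O and IV. Conversely, \eqref{eq:meet} with $\Psi=\Phi$ gives O, and II--IV can be read off directly.
\end{pf}

The two kinds of HMS models now turn out to carry the same data.

\begin{prop}\label{same} Fix a lattice of spaces, a valuation, and implicit possibility correspondences. The formula
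\begin{equation}\label{eq:pi}
\Pi(\w)=\Lambda(\w)_{\alpha(\w)}
\end{equation}
defines a bijection from the functions $\alpha$ satisfying O--IV to the correspondences $\Pi$ satisfying P1--P7, with inverse given by P1. Moreover, for $\w\in S_\Phi$ and $\Psi\subseteq\Phi$,
\begin{equation}\label{eq:proj}
\Pi(\w_\Psi)=\Lambda(\w)_{\alpha(\w)\cap\Psi}=\Pi(\w)_{\alpha(\w)\cap\Psi}.
\end{equation}
\end{prop}

\begin{pf}
Write $A=\alpha(\w)$ throughout. Let $\alpha$ satisfy O--IV, and define $\Pi$ by \eqref{eq:pi}. Then $\w_A\in\Pi(\w)\subseteq S_A$. So P1 and P2 hold, and P1 returns the given $\alpha$. Equation \eqref{eq:proj} follows from L3 and \eqref{eq:meet}. It contains P5, and it gives P4 because $D^\uparrow\subseteq(D_X)^\uparrow$ for every projection $D_X$ of a set $D$. Conditions L2 and I give P6. Finally, each member of $\Pi(\w)$ is $t_A$ for some $t\in\Lambda(\w)$, and $\alpha(t)=A$ by I. Thus $\Pi(t_A)=\Pi(t)=\Pi(\w)$ by \eqref{eq:proj} and P6, and $\Lambda(t_A)=\Lambda(t)_A=\Lambda(\w)_A$ by L3 and L2. These are P3 and P7.

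Conversely, let $\Pi$ satisfy P1--P7, and take $\alpha$ from P1. Compare the spaces in which the possibility sets lie: P1 gives O, P6 gives I, and P5 gives II. Also P4 gives IV, since $\Pi(\w_\Psi)^\uparrow$ can meet $S_A$ only if $\alpha(\w_\Psi)\subseteq A$. Lemma~\ref{meet} supplies III. It remains to check \eqref{eq:pi}. If $s\in\Pi(\w)$, then $s\in\Lambda(s)=\Lambda(\w)_A$ by L1 and P7. If $t\in\Lambda(\w)$, then $t\in\Pi(t)^\uparrow=\Pi(\w)^\uparrow$ by P2 and P6, so $t_A\in\Pi(\w)$.
\end{pf}

By \eqref{eq:meet} and \eqref{eq:proj}, $\Pi(\w_\Psi)=\Lambda(\w)_{\alpha(\w_\Psi)}$. So $\Pi$ is the derived explicit possibility correspondence of BS.

\section{Categories of FH Models}

As in BS, all FH models are partitional and propositionally determined.

\begin{defin}[FH Model] An \emph{FH model} $\K=\langle W,(R_i),(\Aw_i),V\rangle$ for $\Phi\subseteq\At$ has a non-empty set $W$, equivalence relations $R_i$ on $W$ with classes $R_i(w)$, a valuation $V:\Phi\to2^W$, and sets of formulas $\Aw_i(w)$ such that, for all $w\in W$,
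\begin{itemize}
\item[F1.] \emph{Awareness is Generated by Primitive Propositions:} $\Aw_i(w)=\Lang_X$ for some $X\subseteq\Phi$.
\item[F2.] \emph{Agents Know What They Are Aware of:} $\Aw_i(t)=\Aw_i(w)$ for all $t\in R_i(w)$.
\end{itemize}
Satisfaction $\K,w\Vdash\varphi$ is defined for $\varphi\in\Lang_\Phi$. An atom $p$ holds on $V(p)$, and $\top$, $\neg$, $\wedge$ are classical. At $w$, the formula $\ell_i\varphi$ holds if $\varphi$ holds throughout $R_i(w)$, $a_i\varphi$ holds if $\varphi\in\Aw_i(w)$, and $k_i\varphi$ holds if both of these do.
\end{defin}

\begin{defin}[Category of FH Models] Let $\K$ be an FH model for $\At$. A \emph{category of FH models} $\Cat$ over $\K$ consists of FH models $\K_\Phi=\langle W_\Phi,(R_{\Phi,i}),(\Aw_{\Phi,i}),V_\Phi\rangle$ for $\Phi\subseteq\At$, with $\K_\At=\K$, and surjections $f^\Phi_\Psi:W_\Phi\to W_\Psi$ for $\Psi\subseteq\Phi$, with $f^\Phi_\Phi$ the identity and $f^\Psi_\Upsilon\circ f^\Phi_\Psi=f^\Phi_\Upsilon$. Each $f=f^\Phi_\Psi$ must be a \emph{bounded morphism}, that is, for all $w\in W_\Phi$,
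\begin{itemize}
\item[B1.] \emph{Atomic Harmony:} $w\in V_\Phi(p)$ if and only if $f(w)\in V_\Psi(p)$, for $p\in\Psi$.
\item[B2.] \emph{Awareness Consistency:} $\Aw_{\Psi,i}(f(w))=\Aw_{\Phi,i}(w)\cap\Lang_\Psi$.
\item[B3.] \emph{Homomorphism and Back:} $f(R_{\Phi,i}(w))=R_{\Psi,i}(f(w))$.
\end{itemize}
\end{defin}

The two inclusions in B3 are separate clauses in BS. We take the sets $W_\Phi$ to be disjoint, renaming states if necessary.

\begin{rem}[Existence]\label{exists} There is a category over every FH model $\K$ for $\At$. Following Halpern and R\^ego (2008), let $W_\Phi=W\times\{\Phi\}$, and identify $W_\At$ with $W$. Copy the relations and the valuation of the atoms in $\Phi$, and intersect the awareness sets with $\Lang_\Phi$. Then F1 and F2 are inherited, and the maps $(w,\Phi)\mapsto(w,\Psi)$ satisfy B1--B3 by construction.
\end{rem}

The results below hold for every category over $\K$, not only for this one.

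\section{Transformations}

\subsection{From FH Models to HMS Models}

\begin{defin}[HMS-Transforms] For a category $\Cat$ of FH models, define $T(\Cat)$ by $S_\Phi=W_\Phi$, $r^\Phi_\Psi=f^\Phi_\Psi$, and, for $w\in W_\Phi$ and $p\in\At$,
\[
\Lambda_i(w)=R_{\Phi,i}(w),\qquad \alpha_i(w)=\Aw_{\Phi,i}(w)\cap\At,\qquad v(p)=\bigcup_{\Theta\ni p}V_\Theta(p),
\]
where $v(p)$ is labeled with $S_{\{p\}}$ if empty. Let $\overline T(\Cat)$ arise from $T(\Cat)$ by replacing each $\alpha_i$ with the correspondence $\Pi_i$ of \eqref{eq:pi}.
\end{defin}

If $\Cat$ is over $\K$, then BS call $\overline T(\Cat)$ the HMS-transform of $\K$ and $T(\Cat)$ its truncated HMS-transform.

\begin{prop}\label{toHMS} $T(\Cat)$ is an implicit knowledge-based HMS model, $\overline T(\Cat)$ is a complemented HMS model, and their valuation is standard.
\end{prop}

\begin{pf}
Equivalence classes satisfy L1 and L2, B3 is L3, and F2 gives I. Restricted to atoms, B2 is \eqref{eq:meet}, so Lemma~\ref{meet} gives O and II--IV. By B1, $v(p)=V_{\{p\}}(p)^\uparrow$. The claim about $\overline T(\Cat)$ follows from Proposition~\ref{same}.
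\end{pf}

\subsection{From HMS Models to FH Models}

BS turn the top space of an HMS model into an FH model. We do so for every space.

\begin{defin}[Layers and FH-Transform] Let $\M$ be an HMS model and $\Phi\subseteq\At$. The \emph{layer} $\M_\Phi$ has the states $S_\Phi$, the atoms $\widehat\Phi:=\{p:b(p)\subseteq\Phi\}$, and
\[
R_i(\w)=\Lambda_i(\w),\qquad \Aw_i(\w)=\{\varphi:b(\varphi)\subseteq\alpha_i(\w)\},\qquad V(p)=v(p)\cap S_\Phi.
\]
The \emph{FH-transform} of $\M$ is $FH(\M):=\M_\At$.
\end{defin}

Note that $\varphi\in\Lang_{\widehat\Phi}$ if and only if $b(\varphi)\subseteq\Phi$. We always have $\widehat\At=\At$, and for a standard valuation $\widehat\Phi=\Phi$ for all $\Phi$.

\begin{prop}\label{toFH} Each layer $\M_\Phi$ is an FH model for $\widehat\Phi$. If $\M$ is $T(\Cat)$ or $\overline T(\Cat)$, then $\M_\Phi=\K_\Phi$.
\end{prop}

\begin{pf}
We know that $\Lambda_i$ partitions $S_\Phi$, and by Proposition~\ref{same} both kinds of models satisfy O and I. Since $\Aw_i(\w)=\Lang_{\widehat A}$ for $A=\alpha_i(\w)$, these give F1 and F2. If $\M$ comes from $\Cat$, then the valuation is standard, so $\Aw_i(\w)=\Lang_{\alpha_i(\w)}=\Aw_{\Phi,i}(\w)$ by F1 for $\K_\Phi$. The states, relations, and valuation of $\M_\Phi$ are those of $\K_\Phi$ by definition.
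\end{pf}

\subsection{Equivalence of HMS and FH Models}

The next lemma compares a layer with all the spaces beneath it. In \eqref{eq:truth}, the condition $b(\varphi)\subseteq\Psi$ ensures that $\varphi$ belongs to the language of $\M_\Phi$.

\begin{lem}\label{truth} Let $\M$ be an HMS model and $\varphi\in\Lang_\At$. Then $[\varphi]$ is an event with base-space $S_{b(\varphi)}$, and for all $\Psi\subseteq\Phi\subseteq\At$ and $\w\in S_\Phi$,
\begin{equation}\label{eq:truth}
\w_\Psi\in[\varphi]\quad\Longleftrightarrow\quad b(\varphi)\subseteq\Psi\ \text{ and }\ \M_\Phi,\w\Vdash\varphi.
\end{equation}
\end{lem}

\begin{pf}
We use induction on $\varphi$. At each step it suffices to prove \eqref{eq:truth}. Indeed, let $B=b(\varphi)$. The cases $\Psi=\Phi$ and $\Psi=B$ of \eqref{eq:truth} show that $\w\in[\varphi]$ if and only if $B\subseteq\Phi$ and $\w_B\in[\varphi]$. That is, $[\varphi]=([\varphi]\cap S_B)^\uparrow$. If this set is empty, its label is $S_B$, by the definition of $b$ for atoms and by Definition~\ref{semantics} and the induction hypothesis otherwise.

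For $\top$, \eqref{eq:truth} is trivial. For an atom $p$, it holds because $v(p)$ is an event with base-space $S_{b(p)}$. It passes to conjunctions because $b(\varphi\wedge\psi)=b(\varphi)\cup b(\psi)$. Now assume the lemma for $\varphi$, and let $B=b(\varphi)$ and $X=\alpha_i(\w)\cap\Psi$. Then
\begin{align*}
\w_\Psi\in[\neg\varphi]&\quad\Longleftrightarrow\quad B\subseteq\Psi\text{ and }\w_\Psi\notin[\varphi],\\
\w_\Psi\in[a_i\varphi]&\quad\Longleftrightarrow\quad B\subseteq X,
\end{align*}
by the definition of negation and by \eqref{eq:meet}. This gives \eqref{eq:truth} for $\neg\varphi$ and $a_i\varphi$. Next, apply the hypothesis to every state of the non-empty set $\Lambda_i(\w)\subseteq S_\Phi$. For every $\Upsilon\subseteq\Phi$, we get
\[
\Lambda_i(\w)_\Upsilon\subseteq[\varphi]\quad\Longleftrightarrow\quad B\subseteq\Upsilon\ \text{ and }\ \M_\Phi,\w\Vdash\ell_i\varphi.
\]
For $\Upsilon=\Psi$, the projected set is $\Lambda_i(\w_\Psi)$ by L3, and we obtain \eqref{eq:truth} for $\ell_i\varphi$. For $\Upsilon=X$ in a complemented model, it is $\Pi_i(\w_\Psi)$ by \eqref{eq:proj}. Since $B\subseteq X$ says that $B\subseteq\Psi$ and $\M_\Phi,\w\Vdash a_i\varphi$, we obtain \eqref{eq:truth} for $k_i\varphi$. In an implicit knowledge-based model, the case of $k_i\varphi$ is the conjunction of those of $\ell_i\varphi$ and $a_i\varphi$.
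\end{pf}

All four directions of the equivalence are instances of this lemma.

\begin{thm}[Equivalence; Belardinelli and Schipper, 2024]\label{main}\mbox{}
\begin{itemize}
\item[(i)] Let $\M$ be a complemented or an implicit knowledge-based HMS model. Then $FH(\M)$ is an FH model for $\At$. For all $w\in S_\At$, $\varphi\in\Lang_\At$, and $\Phi\supseteq b(\varphi)$, in particular for $\Phi=\At$,
\[
FH(\M),w\Vdash\varphi\quad\Longleftrightarrow\quad\M,w_\Phi\vDash\varphi.
\]
\item[(ii)] Let $\K$ be an FH model for $\At$, and let $\Cat$ be any category over $\K$. Let $\M$ be the complemented HMS model $\overline T(\Cat)$ or the implicit knowledge-based HMS model $T(\Cat)$. For all states $w$ of $\K$, $\varphi\in\Lang_\At$, and $\Phi\supseteq\At(\varphi)$,
\[
\K,w\Vdash\varphi\quad\Longleftrightarrow\quad\M,w_\Phi\vDash\varphi\quad\Longleftrightarrow\quad\K_\Phi,w_\Phi\Vdash\varphi.
\]
\end{itemize}
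\end{thm}

\begin{pf}
The transforms are models of the stated kinds by Propositions~\ref{toHMS} and~\ref{toFH}. In any HMS model, $w_\Phi$ is a projection both of $w$ and of itself. So for $\Phi\supseteq b(\varphi)$, Lemma~\ref{truth} gives
\[
\M_\At,w\Vdash\varphi\quad\Longleftrightarrow\quad\M,w_\Phi\vDash\varphi\quad\Longleftrightarrow\quad\M_\Phi,w_\Phi\Vdash\varphi.
\]
This proves (i). In (ii) we have $b(\varphi)=\At(\varphi)$, $\M_\At=\K$, and $\M_\Phi=\K_\Phi$, by the same two propositions.
\end{pf}

\begin{rem}[Valuations]\label{valuations} In their FH- and FH$^*$-transforms, BS use the awareness sets $\Lang_{\alpha_i(w)}$. For standard valuations these equal ours. More generally, the awareness sets of an FH model are determined by the truth values of the formulas $a_i\varphi$. So their transform equals ours whenever it preserves satisfaction, and (i) contains every true instance of their Propositions 11 and 13.

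Some instances are false. Take $\At=\{p\}$, let both spaces be singletons, and put $\Lambda_i(\w)=\{\w\}$, $\alpha_i(\w)=\emptyset$, and $\Pi_i(\w)=S_\emptyset$ at both states. With $v(p)=\Omega$, the formula $a_ip$ holds at the top state, although $p\notin\Lang_\emptyset$.
\end{rem}

Halpern and R\^ego (2008) avoid this issue by building standard valuations into their definition. Belardinelli and Rendsvig (2020) allow arbitrary valuations and work, as we do, with the atoms that have a truth value in a given space.

\section{Logic of Propositional Awareness}

We turn to the axiomatization. BS cite completeness for FH models from earlier work (Fagin and Halpern, 1988, Halpern, 2001, Halpern and R\^ego, 2008). To be self-contained, we include the usual canonical model argument (see Blackburn, de Rijke, and Venema, 2001, Chapter 4).

\begin{defin}[LPA] The logic LPA has as axioms $\top$, all instances of propositional tautologies, and all instances of the schemes in Table~\ref{tab}. Its rules are Modus Ponens and K-Inference, which leads from $\varphi$ to $\ell_i\varphi$.
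\end{defin}

\begin{table}[ht]
\caption{Axiom schemes of LPA.\label{tab}}
\begin{center}
\begin{tabular}{|ll|ll|}
\hline
K & $(\ell_i\varphi\wedge\ell_i(\varphi\to\psi))\to\ell_i\psi$ & A0 & $a_i\top$\\
T & $\ell_i\varphi\to\varphi$ & A1 & $a_i(\varphi\wedge\psi)\leftrightarrow(a_i\varphi\wedge a_i\psi)$\\
4 & $\ell_i\varphi\to\ell_i\ell_i\varphi$ & A2 & $a_i\neg\varphi\leftrightarrow a_i\varphi$\\
5 & $\neg\ell_i\varphi\to\ell_i\neg\ell_i\varphi$ & A3 & $a_ik_j\varphi\leftrightarrow a_i\varphi$\\
A11 & $a_i\varphi\to\ell_ia_i\varphi$ & A4 & $a_ia_j\varphi\leftrightarrow a_i\varphi$\\
A12 & $\neg a_i\varphi\to\ell_i\neg a_i\varphi$ & A5 & $a_i\ell_j\varphi\leftrightarrow a_i\varphi$\\
EK & $k_i\varphi\leftrightarrow(\ell_i\varphi\wedge a_i\varphi)$ & & \\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{rem}[Axioms]\label{axioms} The table differs from that of BS in two places. In K, they print $\ell_i\varphi\to\ell_i\psi$ for $\ell_i(\varphi\to\psi)$, which makes the scheme a propositional tautology. They also omit A0, which is listed, for instance, by van Ditmarsch et al.\ (2013). This axiom holds in all the models above but does not follow from the others. To see this, evaluate formulas classically, giving $\ell_i\varphi$ the value of $\varphi$ and making every $a_i\varphi$ and $k_i\varphi$ false. All axioms except A0 are then true, and both rules preserve truth.
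\end{rem}

A formula $\varphi$ is \emph{defined} at a state $\w\in S_\Phi$ of an HMS model if $\w\in v(p)\cup\neg v(p)$ for all $p\in\At(\varphi)$, that is, if $b(\varphi)\subseteq\Phi$. In a category, it is defined at the states of $\K_\Phi$ if $\At(\varphi)\subseteq\Phi$. It is \emph{valid} in a class if, in every member of the class, it holds wherever it is defined.

\begin{cor}\label{complete} A formula is provable in LPA if and only if it is valid in any one of the following classes:
\begin{enumerate}
\item FH models for $\At$,
\item categories of FH models,
\item complemented HMS models,
\item implicit knowledge-based HMS models.
\end{enumerate}
\end{cor}

\begin{pf}
Every state of a category or an HMS model is a projection of a top state. So by Theorem~\ref{main}, validity in class 1 implies validity in the other three. Conversely, a formula that fails in an FH model for $\At$ fails at a top state of a member of each other class, by Remark~\ref{exists} and Theorem~\ref{main}(ii). It remains to treat class 1.

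\emph{Soundness.} The schemes K, T, 4, and 5 hold for equivalence relations, A0--A5 follow from F1, A11 and A12 follow from F2, and EK is the clause for $k_i$. Both rules preserve truth at all states of a model.

\emph{Completeness.} Let $\chi$ be unprovable, and let $W$ be the set of maximal consistent sets of formulas. By Zorn's lemma, every consistent set extends to a member of $W$. In particular, $\{\neg\chi\}$ does. Let $w\,R_i\,t$ if $w$ and $t$ contain the same formulas of the form $\ell_i\psi$, and put
\[
\Aw_i(w)=\{\varphi:a_i\varphi\in w\},\qquad V(p)=\{w:p\in w\}.
\]
Each $R_i$ is an equivalence relation. Repeated use of A0--A5 shows that $a_i\varphi\in w$ if and only if $a_ip\in w$ for all $p\in\At(\varphi)$, which gives F1. By A11 and T, $a_i\varphi\leftrightarrow\ell_ia_i\varphi$ is provable, which gives F2. So we have an FH model $\K$.

We claim that $\K,w\Vdash\varphi$ if and only if $\varphi\in w$, so that $\chi$ fails in $\K$. In the induction on $\varphi$, the cases of $\top$, atoms, Boolean connectives, and $a_i$ are immediate, and EK reduces $k_i$ to $\ell_i$ and $a_i$. If $\ell_i\varphi\in w$, then every $t\in R_i(w)$ contains $\ell_i\varphi$, and hence $\varphi$ by T. Suppose that $\ell_i\varphi\notin w$. Let $\Gamma$ consist of the members of $w$ of the form $\ell_i\psi$ or $\neg\ell_i\psi$. By 4 and 5, $\ell_i\gamma\in w$ for all $\gamma\in\Gamma$. If $\Gamma\cup\{\neg\varphi\}$ were inconsistent, some formula $\gamma_1\to(\cdots\to(\gamma_n\to\varphi))$ with $n\geq0$ and all $\gamma_m\in\Gamma$ would be provable. Then K-Inference and K would give $\ell_i\varphi\in w$. So $\Gamma\cup\{\neg\varphi\}$ extends to some $t\in W$, and we have $t\in R_i(w)$ and $\varphi\notin t$.
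\end{pf}

\section{Discussion}

Table~\ref{compare} shows which parts of the original argument each of our steps replaces. There are three savings. First, identity \eqref{eq:meet} holds regardless of how $\Psi$ compares with the awareness level, so the properties of $\Pi_i$ need not be checked case by case. Second, the layers of the HMS-transform are the FH models from which it was built. Hence neither the direction from FH to HMS models nor invariance under bounded morphisms needs an induction of its own.

\begin{table}[ht]
\caption{The two proofs of the equivalence.\label{compare}}
\begin{center}
\begin{tabular}{|l|>{\raggedright\arraybackslash}p{0.52\textwidth}|}
\hline
This paper & Takes the place of, in BS\\
\hline
Lemma~\ref{meet}, Proposition~\ref{same} & Lemmata 4, 5, 7--13; Corollary 1\\
Propositions~\ref{toHMS}, \ref{toFH} & Propositions 7, 8, 12; Corollaries 2, 3\\
Lemma~\ref{truth}, Theorem~\ref{main} & Lemmata 1, 6, 14; Propositions 4(1), 5, 9--11, 13; Corollary 4\\
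\hline
\end{tabular}
\end{center}
\end{table}

Third, the facts about operators on events that precede the equivalence in BS become consequences of it. Given any event $E$ of a complemented HMS model, choose a valuation with $v(p)=E$ and apply Lemma~\ref{truth} to $\ell_ip$, $a_ip$, and $k_ip$. It follows that implicit knowledge, awareness, and explicit knowledge of $E$ are events with the base-space of $E$, and that the third is the intersection of the first two.

BS propose to study notions of implicit knowledge weaker than S5. The induction in Lemma~\ref{truth} does not use L1 or L2, apart from the non-emptiness of possibility sets. It therefore applies unchanged to non-partitional models with non-empty possibility sets that satisfy L3, \eqref{eq:meet}, and \eqref{eq:pi}. We have not determined which conditions on $\Pi_i$ would replace P1--P7 in that setting.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}

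\item Belardinelli, G. and R.K. Rendsvig (2020). Awareness logic: A Kripke-based rendition of the Heifetz-Meier-Schipper model, arXiv:2012.12982.

\item Belardinelli, G. and R.K. Rendsvig (2021). Awareness logic: Kripke lattices as a middle ground between syntactic and semantic models, arXiv:2106.12868.

\item Belardinelli, G. and B.C. Schipper (2024). Implicit knowledge in unawareness structures, arXiv:2311.03608, version dated May 14, 2024.

\item Blackburn, P., M. de Rijke, and Y. Venema (2001). \emph{Modal Logic}, Cambridge University Press.

\item van Ditmarsch, H., T. French, F.R. Vel\'azquez-Quesada, and Y.N. W\'ang (2013). Knowledge, awareness, and bisimulation, \emph{Proceedings of TARK 2013}, arXiv:1310.6410.

\item Fagin, R. and J.Y. Halpern (1988). Belief, awareness, and limited reasoning, \emph{Artificial Intelligence} 34, 39--76.

\item Halpern, J.Y. (2001). Alternative semantics for unawareness, \emph{Games and Economic Behavior} 37, 321--339.

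\item Halpern, J.Y. and L.C. R\^ego (2008). Interactive unawareness revisited, \emph{Games and Economic Behavior} 62, 232--262.

\item Heifetz, A., M. Meier, and B.C. Schipper (2006). Interactive unawareness, \emph{Journal of Economic Theory} 130, 78--94.

\item Heifetz, A., M. Meier, and B.C. Schipper (2008). A canonical model for interactive unawareness, \emph{Games and Economic Behavior} 62, 304--324.

\item Kubono, Y. (2026). On translating epistemic operators in a logic of awareness, arXiv:2602.18040.

\end{list}

\end{document}
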